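# A Büchi theorem for all one-clock alternating timed automata, and an optimal three-variable theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Madnani and Pandya characterised one-clock alternating timed automata (1-ATA) with loop-free resets by the logic Q4MSO. They left open a classical logic for all 1-ATA. We show that, over finite timed words, 1-ATA have exactly the power of a Horn fragment of existential monadic second-order logic. Three first-order variables suffice and are necessary. The automata also capture a fixpoint logic with unrestricted untimed access to the past. We characterise the two other classes left open by those authors, improve their four-variable theorem to the optimal three, and prove their conjecture that conjunctive-disjunctive 1-ATA are strictly weaker than 1-ATA.

## 1. Previous work

Emptiness of 1-ATA over finite words is decidable [2, 3]. The best logical characterisations known to me are the following.

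* Krishna, Madnani and Pandya [1] proved that 1-ATA with loop-free resets, RatMTL and forward QkMSO are equally expressive for every k ≥ 4. So are partially ordered 1-ATA, SfrMTL and forward QkFO.
* Full 1-ATA are captured by two *temporal* fixpoint logics. One uses a freeze quantifier (Haase, Ouaknine and Worrell [4]), and the other uses regular-expression modalities [1].
* Krishna, Madnani, Mazo and Pandya [5] extended the loop-free theorem to two-way automata and a logic GQMSO. They showed that existential blocks of metric quantifiers suffice, with no restriction on block length.
* Ho and Madnani showed that first-order logic with single metric quantifiers, even punctual ones, is weaker than FO[<,+1] over timed words [6]. They also showed that two existential quantifiers over the same non-punctual interval can be reduced to single ones [7].

The table of results in [1] has three open entries. They ask for classical logics for 1-ATA, for conjunctive-disjunctive (C⊕D) 1-ATA, and for non-punctual C⊕D 1-ATA. That paper also states, without proof, the belief that C⊕D 1-ATA are strictly weaker than 1-ATA. To my knowledge, these questions and the optimality of "four" have remained unsettled.

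## 2. Definitions and results

### Words and automata

A *timed word* over a finite alphabet is w = (a₁,τ₁)…(aₙ,τₙ), with n ≥ 1 and τ₁ ≤ … ≤ τₙ. Only differences of time stamps matter, so each suffix w≥i is again a timed word. Words are finite unless stated otherwise.

Intervals are subsets of [0,∞) with endpoints in ℕ ∪ {∞}. A singleton interval is *punctual*. The *c-regions* are {0} < (0,1) < {1} < … < {c} < (c,∞). The *window* of an interval I at position i is

W_I(i) = { j > i : τ_j − τ_i ∈ I }.

It is a set of consecutive positions.

A *1-ATA* has locations Q, an initial location q₀, final locations F, and transitions δ(q,a). Each transition is a positive Boolean combination of locations q′, resets ↓q′, and guards "clock ∈ I" or "clock ∉ I".

Let Acc(q,i,j) mean that the automaton accepts from q when it is about to read position j and its clock was last reset at i. Thus Acc(q,i,n+1) holds iff q ∈ F. For j ≤ n, Acc(q,i,j) is the value of δ(q,a_j) under

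q′ ↦ Acc(q′,i,j+1),  ↓q′ ↦ Acc(q′,j,j+1),  clock ↦ τ_j − τ_i.

The word is accepted iff Acc(q₀,1,1).

In a *C⊕D* automaton every location is disjunctive or conjunctive. Let B range over positive Boolean combinations of resets.

* At a disjunctive location, a transition is a disjunction of clauses q′ ∧ B (q′ disjunctive), (clock ∈ I) ∧ B, or B.
* At a conjunctive location, it is a conjunction of clauses q′ ∨ B (q′ conjunctive), (clock ∉ I) ∨ B, or B.

The arXiv text of [1] prints "∈" in the conjunctive case too. We use the dual guard, which its complementation argument needs. A guard "∈ I" is a conjunction of at most two guards "∉ J", so Theorem D below holds under either reading.

An automaton or formula is *non-punctual* if none of its intervals is punctual.

### Logics

Write y ∈ x+I for "x ≤ y and τ_y − τ_x ∈ I". A formula φ(x) defines the set of words in which it holds at position 1.

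**QkMSO** [1] extends MSO[<] by *time constraints*

θ(x) = 𝒬₁y₁ ∈ x+I₁ … 𝒬_r y_r ∈ x+I_r. φ(x,y₁,…,y_r),  𝒬_j ∈ {∃,∀},

of *width* r < k. Time constraints can be nested. Each has no free variable, of either order, except its anchor x. In the *forward* logic, ordinary quantifiers are relativised to the future of the anchor. **QkFO** is the fragment without set variables.

**μQMSO** allows time constraints of every width and drops the forward relativisation. It also has monadic *recursion variables* Z, which are bound only by fixpoint formulas [μZx.φ](y) and [νZx.φ](y). Here Z must occur positively in φ, and the only free variables of φ are x and recursion variables. Recursion variables may occur free in time constraints. Fixpoints can be nested and alternated, and need not be guarded. **μQ2MSO** is the fragment in which time constraints have width one.

An **anchored Horn sentence** is ∃X₁…∃X_m followed by a conjunction of clauses

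∀x ∀ȳ ( β(x,ȳ) ∧ X_{i₁}(v₁) ∧ … ∧ X_{i_l}(v_l) → C ).

The head C is some X_j(x) or *false*, and v₁,…,v_l are among x, ȳ. The formula β is any Boolean combination of:

* untimed atoms a(u), u<v, u=v, succ(u,v), first(u), last(u);
* metric atoms v ∈ x+I, all anchored at x.

This is a syntactic fragment of MSO[<,+1] without a fixpoint operator. Some restriction on set quantification is unavoidable, since even MTL with renaming is undecidable [4].

**μTL** is the modal μ-calculus with unary modalities Prev, Fst_I and Lst_I. At position i, they say that their argument holds at i−1, at min W_I(i), and at max W_I(i), respectively. They are false if that position does not exist. A first-event modality appears in [8].

### New results

**Theorem A.** For a language L of finite timed words, the following are effectively equivalent.

1. L is accepted by a 1-ATA.
2. L is defined by an anchored Horn sentence.
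3. L is defined by an anchored Horn sentence with three first-order variables.
4. L is definable in μQMSO.
5. L is definable in μTL.

**Theorem B.** C⊕D 1-ATA and μQ2MSO are effectively equivalent. So are their non-punctual fragments.

**Theorem C.** Every forward QkMSO formula is equivalent to a forward Q3MSO formula whose metric blocks are existential, with no increase in the nesting depth of time constraints. The same holds for QkFO and Q3FO. Both statements also hold over infinite words, and for the two-way logic of [5].

**Theorem D.** Let L₀ consist of the timed words over {a,b} in which the last event at distance less than 1 from the start is an a. Then L₀ is definable in forward Q3FO and is accepted by a reset-free 1-ATA. No C⊕D 1-ATA accepts it. Hence "three" cannot be replaced by "two" in Theorem A, or for the forward logics of Theorem C.

Theorems A and B fill the three open entries of [1]. With [1], Theorems C and D give, for the forward logics,

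Q2MSO ⊊ Q3MSO = RatMTL = 1-ATA with loop-free resets.

With [2, 3], Theorem A shows that satisfiability and equivalence are decidable for μQMSO.

One could obtain a logic for 1-ATA simply by transcribing the future-only fixpoint logic of [1] into classical syntax. Theorem A goes further in both directions. Item 4 allows recursion to move back and forth along the word. Items 3 and 5 have no construct that applies a regular expression or an MSO formula to a time window.

### Tools and credit

We use Büchi's theorem and the composition theorem for FO and MSO: the rank-r type of a concatenation is determined by the rank-r types of its factors.

We also use **Bekić's principle** [9]. Let f: P×P′ → P and g: P×P′ → P′ be monotone maps on finite lattices, and put g\*(u) = μv.g(u,v). Then the least fixed point of (f,g) is (u₀, g\*(u₀)), where u₀ = μu.f(u,g\*(u)). In particular, simultaneous least fixed points can be written as nested ones.

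Section 4 adapts Shepherdson's tables for two-way automata [10]. Section 5 adapts the sliding-window method of van Herk and of Gil and Werman [11]. Section 6 uses merging runs, as in the tape construction of Bojańczyk and Parys [12]. Horn and monadic Datalog characterisations in untimed settings are due to Grädel and to Gottlob and Koch [13].

## 3. Automata as backward recursions

We use three classes of properties of timed words, called *tests*.

* A *general* test is a regular property of (a₁,R₁)…(aₙ,Rₙ), where R_j is the c-region of τ_j − τ₁ for some fixed c.
* A *thin* test (I,K), with K regular, says that for some j with τ_j − τ₁ ∈ I, the word a₁…aₙ with position j marked belongs to K.
* A *non-punctual* test is a thin test whose interval is not punctual.

Let 𝒯 be one of these classes. A *𝒯-function* maps timed words to a finite set, and its value is determined by the outcomes of finitely many tests in 𝒯.

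Each class contains the untimed regular properties. Each is also closed under precomposition with a deterministic left-to-right letter-to-letter transducer that keeps the time stamps. This holds because inverse images of regular languages under such transducers are regular.

For s ∈ Dⁿ, let w⊗s be w with the additional label s_i at each position i. A *backward 𝒯-recursion* over an alphabet A consists of a finite set D and a D-valued 𝒯-function H on timed words over A×D. We require H to ignore the D-label of the first position. Then there is a unique λ ∈ Dⁿ with

λ_i = H((w⊗λ)≥i) for all i.

Given D_acc ⊆ D, the recursion defines the language {w : λ₁ ∈ D_acc}. We may assume that the tests determining H also ignore the first label, by overwriting it with a fixed d\* ∈ D.

**Lemma 1.** Backward recursions with general, thin and non-punctual tests define exactly the languages of 1-ATA, C⊕D 1-ATA and non-punctual C⊕D 1-ATA, respectively.

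*Proof. From automata to recursions.* Let λ_i consist of the set S_i = {q : Acc(q,i,i+1)} and the bit Acc(q₀,i,i). The bit is determined by a_i and S_i.

At each position j > i, replace ↓q′ by the truth value of "q′ ∈ S_j". What remains is an alternating finite automaton that reads letters, labels and regions. So "q ∈ S_i" is a general test that ignores the first label.

Now suppose the automaton is C⊕D and q is disjunctive. Then q ∈ S_i iff some path of enabled clauses does one of two things. It either reaches the end of the word in a final location, or stops at some j > i in an enabled clause B or (clock ∈ I) ∧ B. Time is consulted only in that last clause. So the condition is a finite disjunction of thin tests, whose intervals are [0,∞) or those of the automaton. For conjunctive q, the same is true of "q ∉ S_i".

*From recursions to automata.* We temporarily allow negated resets. For each test θ of H and each letter a, we define below a Boolean combination P_{θ,a} of resets. Let B_{a,d} be the Boolean combination of the P_{θ,a} which says that these outcomes give H the value d.

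For a general test, take a DFA for it with initial state p₀. Use its states as locations, keep its final states, and put

δ(p,a) = ⋁_{d,R} ( clock ∈ R ∧ B_{a,d} ∧ p·(a,d,R) ),

P_{θ,a} = ↓(p₀·(a,d\*,{0})).

For a thin test (I,K), take a DFA for K and use two copies p, p′ of each state. Only primed copies of final states are final. Writing (a,d)^• for a marked letter, put

δ(p,a) = ⋁_d ( p·(a,d) ∧ B_{a,d} ) ∨ ⋁_d ( clock ∈ I ∧ B_{a,d} ∧ ↓(p·(a,d)^•)′ ),

δ(p′,a) = ⋁_d ( (p·(a,d))′ ∧ B_{a,d} ).

Let P_{θ,a} be ↓(p₀·(a,d\*)), with the extra disjunct ↓(p₀·(a,d\*)^•)′ if 0 ∈ I.

We claim that B_{a_i,d} is true at position i iff λ_i = d. If this holds at all positions after i, then the locations started at i simulate their DFAs on the correct labels. Hence each P_{θ,a_i} gives the outcome of θ, and the claim holds at i. The claim follows by backward induction. Add an initial location with δ(q₀,a) = ⋁_{d∈D_acc} B_{a,d}.

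To remove negations, add for every location p a dual location p̄, which is final iff p is not. Give it the transition ¬δ(p,a). In all transitions, push negations inwards and replace ¬q by q̄ and ¬↓q by ↓q̄. Backward induction on j gives Acc(p̄,i,j) = ¬Acc(p,i,j).

For thin tests, the original locations are disjunctive and their duals are conjunctive. No new interval is introduced. ∎

## 4. Eliminating the past from fixpoints

In this section alphabets are finite posets. Timed words with the same time stamps are compared letterwise. The input alphabet Σ has the discrete order. Fix a class 𝒯 of tests.

A *system* over A consists of a finite lattice D, an element d₀ ∈ D, and D-valued 𝒯-functions G_d (d ∈ D) on timed words over A×D. We require G_d(v) to be monotone in d and in v. A *solution* on w is a sequence s ∈ Dⁿ satisfying

s_i = G_{s_{i−1}}((w⊗s)≥i) for 1 ≤ i ≤ n, where s₀ = d₀.  (1)

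Least and greatest solutions exist by monotonicity.

The equations are circular, and the past can read an unbounded amount of information from the future. However, the past influences the future only through the single value s_{i−1}. The next lemma exploits this. Let D̂ be the finite lattice of monotone maps D → D, ordered pointwise.

**Lemma 2.** For every system there is a backward 𝒯-recursion with labels T_i ∈ D̂ and a monotone function H, such that the least solution satisfies s_i = T_i(s_{i−1}) for all i.

*Proof.* Let s^{i,d} be the least solution of the equations (1) at positions i,…,n when s_{i−1} is set to d. Let T_i(d) be its first entry. This is monotone in d.

The equations at positions after i depend on s_i only through the subscript of G at position i+1. Apply Bekić's principle with u = s_i and v = (s_{i+1},…,sₙ). Then g\*(e) = s^{i+1,e}, so s^{i,d} is T_i(d) followed by s^{i+1,T_i(d)}. By backward induction,

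s^{i,d} = ( T_i d, T_{i+1}T_i d, …, Tₙ⋯T_i d ).

Taking i = 1 and d = d₀ gives s_i = T_i(s_{i−1}) for the least solution. Bekić's principle also gives

T_i(d) = μe. G_d( w≥i ⊗ (e, T_{i+1}e, T_{i+2}T_{i+1}e, …, Tₙ⋯T_{i+1}e) ).  (2)

The right side of (2) makes sense for arbitrary labels T_{i+1},…,Tₙ ∈ D̂. We use it to define H.

For fixed e, the label sequence in (2) is produced from the T-labels by a left-to-right transducer that ignores the first label. So for each pair (d,e), the value G_d(…) is a 𝒯-function. These |D|² values determine H, so H is a 𝒯-function.

Finally, composition of monotone maps, the functions G_d, and the least fixed point operator are all monotone. Hence H is monotone in the letters and the labels. ∎

**Corollary 3.** The least solution of a system is a component of the solution of a system that has exactly one solution on every word. The same holds for the greatest solution.

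*Proof.* On the lattice D̂×D, use the equations T_i = H((w⊗T)≥i) and s_i = T_i(s_{i−1}). They are monotone. They determine T from right to left, and then s from left to right.

For the greatest solution, reverse the orders of A and D, apply the first statement, and reverse all orders again. ∎

A *labelling* over A is a map w ↦ (π(s₁),…,π(sₙ)), where s is the least solution of a system and π is a monotone map into a finite lattice E. By Corollary 3, replacing "least" by "greatest" or by "unique" gives the same class of maps. Every labelling is monotone in w.

**Lemma 4.**

(a) A pair of labellings is a labelling. If f is an E-valued labelling over A and g is a labelling over A×E, then w ↦ g(w⊗f(w)) is a labelling.

(b) If f is an E-valued labelling over A×E, then w ↦ μz.f(w⊗z) and w ↦ νz.f(w⊗z) are labellings.

*Proof.* (a) Take systems with unique solutions and form their product. For composition, feed the output of the first system to the second. The resulting system is monotone and has a unique solution.

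(b) Let f(w⊗z) be π applied to the least solution s of a system. Make z an unknown and add the equations z_i = π(s_i). This is a system over A with lattice E×D. By Bekić's principle, the z-component of its least solution is μz.f(w⊗z). For ν, present f by a greatest solution and argue dually. ∎

Call a formula φ(x) *basic* if it is a block of r ≥ 0 metric quantifiers followed by an untimed MSO formula ψ. It may contain monadic parameters Z₁,…,Z_m, which must occur positively. We read it over the alphabet A = Σ×{0,1}^m.

**Lemma 5.** The sequence of truth values of a basic formula is a labelling. Thin tests suffice if r ≤ 1. Non-punctual tests suffice if, in addition, the formula is non-punctual.

*Proof.* Take a DFA for ψ, with initial state p₀, that reads words in which x, y₁,…,y_r are marked. Let P be the set of states reachable on unmarked words.

For p ∈ P, define a property θ_p of timed words v. Place x at the first position of v, choose y₁,…,y_r according to the metric block, and ask whether the DFA accepts the marked word from p. On the region word, the metric quantifiers become ordinary quantifiers. So θ_p is a general test by Büchi's theorem. If r = 1, it is a thin test with the same interval, or the negation of one. If r = 0, it is untimed.

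All y_j lie at or after x. Hence, if an unmarked word u leads to p, then θ_p(v) is the truth value of φ in uv at the first position of v, whatever the time stamps of u. By positivity, this value is monotone in both u and v.

Use the lattice 2^P×{0,1}, start with P₀ = {p₀}, and take the equations

P_i = { p·a : p ∈ P_{i−1}, a ≤ a_i },  o_i = ⋁_{p∈P_{i−1}} θ_p(w≥i).

They are monotone and have a unique solution. The set P_{i−1} consists of the states reached on words u ≤ a₁…a_{i−1}. By monotonicity in u, the bit o_i is the truth value of φ at i. ∎

**Proposition 6.** Every μQMSO formula translates into a 1-ATA. Every μQ2MSO formula translates into a C⊕D 1-ATA, which is non-punctual if the formula is.

*Proof.* Push negations inwards, dualising quantifiers and fixpoints. Afterwards no recursion variable, time constraint or fixpoint formula is negated.

Consider formulas φ(x) of this form whose only other free variables are recursion variables. We show by induction on size that each defines a labelling, for the appropriate class 𝒯. If φ is a fixpoint formula, apply Lemma 4(b). Otherwise, replace its maximal proper time-constraint and fixpoint subformulas by fresh monadic parameters. The result is basic, so Lemma 5, the induction hypothesis and Lemma 4(a) apply.

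Now let φ have no free recursion variables. By Lemma 2, it holds at position 1 iff π(T₁(d₀)) = 1. So its language is defined by a backward 𝒯-recursion, and Lemma 1 applies. ∎

### Proof of Theorem B

Proposition 6 gives one direction. For the other, Lemma 1 provides a backward recursion (D,H) with thin tests. Introduce recursion variables Z_d for d ∈ D.

For a regular language K, let χ_K(x,y) be an untimed MSO formula saying the following. There is a partition (Y_d) of the positions after x, with Y_d ⊆ Z_d, such that the suffix from x belongs to K when labelled by this partition (and by d\* at x) and marked at y. This formula is positive in all Z_d.

For a test θ = (I,K), let Kᶜ be the complement of K and put

θ⁺(x) = ∃y ∈ x+I. χ_K(x,y),  θ⁻(x) = ∀y ∈ x+I. χ_{Kᶜ}(x,y).

Let φ_d be the disjunction, over the outcome vectors that give H the value d, of the corresponding conjunctions of formulas θ⁺ and θ⁻.

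If the Z_d encode λ at all positions after i, then φ_d holds at i iff λ_i = d. By backward induction, every fixed point of the positive system Z_d = φ_d encodes λ. Bekić's principle now gives a μQ2MSO formula for the language, using the same intervals. ∎

## 5. From automata to Horn sentences

### Reduction to products over windows

By Lemma 1, start with a backward recursion (D,H) over Σ. Choose one constant c for all its tests. Then there are a finite monoid M, a morphism h: (Σ×D)\* → M and a function Ĥ such that

λ_i = Ĥ( a_i, (h(W_R(i)))_R ).  (3)

Here R ranges over the c-regions, and h(W) is the image of the factor of w⊗λ on W. To obtain h, let h(u) record, for each test DFA and each region R, the state transformation induced by u with R attached to every letter.

We must compute h(W_R(i)) by Horn rules. To avoid circular derivations, the computation will use only labels inside the window.

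### Cutting the word into blocks

Let J(j) be the first position whose time stamp is at least τ_j + 1. Put N(j) = 0 if J(j) does not exist, and N(j) = 1 + N(J(j)) otherwise.

**Lemma 7.** Let j ≤ k.

1. N(k) ≤ N(j).
2. If τ_k − τ_j ≥ 1, then N(k) < N(j).
3. If τ_k − τ_j < 1 or k = j+1, then N(k) ≥ N(j) − 1.

*Proof.* If J(k) exists, then J(j) exists and J(j) ≤ J(k). Item 1 follows by backward induction on j. In item 2 we have k ≥ J(j), so N(k) ≤ N(j) − 1. In item 3, either N(j) = 0 or k ≤ J(j), and item 1 applies. ∎

We use three partitions of the positions into blocks of consecutive positions:

* the *0-blocks* are the maximal sets of positions with equal time stamps;
* the *1-blocks* are the level sets of N;
* the only *∞-block* is the whole word.

A nonempty window of a punctual region is a suffix of a 0-block. A nonempty window of (c,∞) is a suffix of the ∞-block. The next lemma covers the remaining regions.

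**Lemma 8.** Let R = (e,e+1), and let W_R(i) = [p,q] be nonempty.

1. If N(p) and N(q) have different parities, the window is a suffix of one 1-block followed by a prefix of the next.
2. If they have the same parity, the window lies in one 1-block and is a prefix or a suffix of it.

*Proof.* Since τ_q − τ_p < 1, Lemma 7 gives N(p) − N(q) ∈ {0,1}. This proves item 1, and shows that N(p) = N(q) in item 2.

In item 2, if q = n then the window is a suffix of its block. Otherwise τ_{q+1} − τ_i ≥ e+1. Also p−1 ≥ i and τ_{p−1} − τ_i ≤ e. Lemma 7 gives N(q+1) < N(p−1). So p−1 and q+1 cannot both lie in the block containing the window. ∎

### The rules

Write Next for Fst_{[0,∞)}, and Emp_I for "W_I is empty". A rule "X ← body" says that X holds at every position where the body holds. The predicates have the following intended meanings at a position j, for κ ∈ {0,1,∞}.

| Predicate | Intended meaning |
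|---|---|
| Top | true |
| Par_b | N(j) ≡ b (mod 2) |
| End^κ, Mid^κ | j is, respectively is not, last in its κ-block |
| Start | j > 1 and j is first in its 1-block |
| Lab_d | λ_j = d |
| Val_m | h(a_j,λ_j) = m |
| Suf^κ_m | the product from j to the end of its κ-block is m |
| Pre_m | the product from the start of the 1-block of j to j is m |
| Win^R_m | h(W_R(j)) = m |

The indices in the rules below range over all possible values.

**Blocks.**

* Top ← true.
* Par₀ ← Emp_{[1,∞)}, and Par_{1−b} ← Fst_{[1,∞)} Par_b.
* End⁰ ← Emp_{[0,0]}, and Mid⁰ ← Fst_{[0,0]} Top.
* End^∞ ← Emp_{[0,∞)}, and Mid^∞ ← Next Top.
* End¹ ← End^∞, and End¹ ← Par_b ∧ Next Par_{1−b}.
* Mid¹ ← Par_b ∧ Next Par_b, and Start ← Prev End¹.

**Products.**

* Val_{h(a,d)} ← a ∧ Lab_d.
* Suf^κ_m ← End^κ ∧ Val_m.
* Suf^κ_{mm′} ← Mid^κ ∧ Val_m ∧ Next Suf^κ_{m′}.
* Pre_m ← Start ∧ Val_m.
* Pre_{mm′} ← Prev Mid¹ ∧ Prev Pre_m ∧ Val_{m′}.

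**Windows.**

* For every R: Win^R_1 ← Emp_R, where 1 is the identity of M.
* For punctual R: Win^R_m ← Fst_R Suf⁰_m.
* For R = (c,∞): Win^R_m ← Fst_R Suf^∞_m.
* For R = (e,e+1):
  * Win^R_{mm′} ← Fst_R Par_b ∧ Lst_R Par_{1−b} ∧ Fst_R Suf¹_m ∧ Lst_R Pre_{m′};
  * Win^R_m ← Fst_R Par_b ∧ Lst_R Par_b ∧ Lst_R End¹ ∧ Fst_R Suf¹_m;
  * Win^R_m ← Fst_R Par_b ∧ Lst_R Par_b ∧ Fst_R Start ∧ Lst_R Pre_m.

**Labels.**

* Lab_d ← a ∧ ⋀_R Win^R_{m_R}, whenever Ĥ(a,(m_R)_R) = d.

**Lemma 9.** In the least model of these rules, Lab_d holds at i iff λ_i = d.

*Proof.* By Lemmas 7 and 8 and equation (3), the intended interpretation satisfies every rule. So only intended facts are derivable.

For the converse, the intended Par facts are derivable by backward induction. The intended End, Mid and Start facts then follow. For 1-blocks this uses the fact that N drops by at most one between adjacent positions.

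Now assume that the correct Lab facts, and hence the correct Val facts, are derivable at all positions after i. An empty window at i is handled by the Emp rule. A nonempty window at i is a block suffix, a 1-block prefix, or a 1-block suffix followed by a 1-block prefix. The Suf rules derive the product of such a suffix from right to left, and the Pre rules derive the product of such a prefix from left to right. Both derivations use Val facts only inside the window, hence only after i.

The applicable window rule therefore derives the correct Win^R fact at i for each R. The label rule then derives Lab_{λ_i} at i. ∎

### Proof of Theorem A

**1 ⇒ 5.** Rule bodies are positive in the predicates, and Emp_I is ¬Fst_I true. Apply Lemma 9 and Bekić's principle.

**1 ⇒ 3.** Replace each modal expression in the rules by a fresh set variable, written below in square brackets. The rules become Horn clauses in the single variable x.

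Let I⁻ and I⁺ be the parts of [0,∞) below and above I. An atom with an empty interval is false. Put

* in(v) = x<v ∧ v ∈ x+I;
* below(v) = (v=x) ∨ v ∈ x+I⁻;
* above(v) = x<v ∧ v ∈ x+I⁺.

Define the fresh variables by the following clauses, universally quantified over x, y, z:

* succ(y,x) ∧ X(y) → [Prev X](x);
* succ(y,z) ∧ ¬in(y) ∧ in(z) ∧ X(z) → [Fst_I X](x);
* in(y) ∧ ( last(y) ∨ (succ(y,z) ∧ ¬in(z)) ) ∧ X(y) → [Lst_I X](x);
* below(y) ∧ ( last(y) ∨ (succ(y,z) ∧ above(z)) ) → [Emp_I](x).

In each clause, the body has witnesses y, z exactly when the modal expression holds at x. Finally add first(x) ∧ Lab_d(x) → false for each d ∉ D_acc, and quantify all set variables existentially.

If λ₁ ∈ D_acc, the intended interpretation satisfies all clauses. Otherwise, by Lemma 9, every model of the rules violates one of the final clauses.

**3 ⇒ 2** is trivial.

**2 ⇒ 4.** Choose c at least as large as every constant in the sentence. In a clause body, distinguish for each variable y of ȳ whether y < x or y ∈ x+R for a c-region R. Each case fixes the truth values of all metric atoms.

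Quantify ȳ existentially, putting the metrically constrained variables first. The body becomes a disjunction of time constraints and untimed formulas in x. Its width is at most |ȳ|, and it is positive in the X_j.

So the least model of the clauses with heads X_j(x) is definable in μQMSO, by Bekić's principle. The sentence is true iff no body of a clause with head *false* holds in this model. Note that sentences with two first-order variables translate into μQ2MSO.

**5 ⇒ 4.** Translate Fst_I φ as

∃y ∈ x+I ∀z ∈ x+I ( x<y ∧ (z=x ∨ y≤z) ∧ φ(y) ).

Translate Lst_I φ in the same way, with z ≤ y as the middle conjunct. The other constructs translate directly.

**4 ⇒ 1** is Proposition 6.

All the constructions are effective. ∎

## 6. Proof of Theorem C

The function N of Section 5 was defined by recursion through time constraints, which QkMSO lacks. We therefore need a different argument. It is the same for FO and MSO, and words may now be infinite.

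Treat inner time constraints as letters. By induction on nesting depth, it suffices to handle one time constraint θ(x) with an untimed matrix. We write it as a Boolean combination of untimed formulas and existential time constraints of width at most two with untimed matrices.

### Reduction to one window

Attach to each position from x onwards the region of its distance from x. Then θ becomes an untimed sentence about this suffix, of some quantifier rank r.

The suffix consists of position x followed by the windows W_R(x) in order, and the region is constant on each window. By the composition theorem, θ(x) is determined by the letter at x and the rank-r types of the windows. There are finitely many types, and each is definable in the logic under consideration. It remains to express "W_R(x) has type t".

### Endpoints

For an untimed formula α(x,·), define

Left_R[α] = ∃z ∈ x+R ( succ(x,z) ∧ α(x,z) )
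  ∨ ⋁_{R′<R} ∃y ∈ x+R′ ∃z ∈ x+R ( succ(y,z) ∧ α(x,z) ),

Right_R[α] = ∃y ∈ x+R ( x<y ∧ last(y) ∧ α(x,y) )
  ∨ ⋁_{R′>R} ∃y ∈ x+R ∃z ∈ x+R′ ( x<y ∧ succ(y,z) ∧ α(x,y) ).

These say that the window has a first, respectively last, position and that α holds there.

The window is empty iff Left_R[true] fails. If it is nonempty and Right_R[true] fails, it is an infinite suffix of the word. Its type is then an untimed property of its first position, which Left_R can express.

The remaining case is a finite nonempty window [p,q]. Locating either endpoint uses both available quantifiers, so we must recover the type without naming p and q together.

### Merging types

For x < s ≤ j, let t(s,j) be the rank-r type of the factor from s to j. Define:

* ℓ(j), the list of distinct values among t(x+1,j), t(x+2,j), …, t(j,j), in order of first appearance;
* ind(s,j), the index of t(s,j) in ℓ(j);
* num(s,j) = |{ t(s′,j) : x < s′ ≤ s }|.

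Each takes boundedly many values. Each value can be specified by first-order quantification over positions after x, applied to the formulas "t(s,j) = t". So these quantities are definable by untimed forward formulas of the same logic.

By composition, t(s,j) = t(s′,j) implies t(s,j′) = t(s′,j′) for all j′ ≥ j. This has two consequences.

**(a)** The value num(s,j) is non-decreasing in s and non-increasing in j. Therefore

num(p,q) = min { num(s,j) : p ≤ s ≤ j ≤ q }.

**(b)** If j, j′ ≥ p and num(p,j) = num(p,j′), then ind(p,j) = ind(p,j′).

To prove (b), assume j ≤ j′. Partition {x+1,…,p} by the value of t(·,j), and also by the value of t(·,j′). The second partition is a coarsening of the first and has the same number of classes, so the two are equal. In both cases, ind is the index of the class of p when the classes are ordered by their least elements.

### The formula

We claim that t(p,q) = t iff there are m and k such that:

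1. m is the least value of num(y,z) with y ≤ z in the window;
2. some j ≥ p has num(p,j) = m and ind(p,j) = k;
3. the k-th entry of ℓ(q) is t.

If t(p,q) = t, take m = num(p,q), k = ind(p,q) and j = q. Condition 1 holds by (a).

Conversely, condition 1 and (a) give m = num(p,q). Condition 2 and (b) then give k = ind(p,q). So condition 3 says that t(p,q) = t.

Condition 1 is a Boolean combination of the constraints

∃y ∈ x+R ∃z ∈ x+R ( x < y ≤ z ∧ num(y,z) = m′ ).

Condition 2 has the form Left_R[α], because j is not metrically constrained. Condition 3 has the form Right_R[α]. A finite disjunction over m and k completes the proof for the forward logics.

### The two-way logic

In GQMSO [5], intervals may be negative and quantifiers are not relativised. Split the positions before x, and those after x, into windows according to the region of their signed distance from x. In the definitions of ℓ and num, let the starting positions range from 1 instead of x+1. Facts (a) and (b) are unchanged.

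The first position of a window is now the first position of the word, the successor of x, or the successor of a position in a lower region. The last position is described symmetrically. Each case uses at most two existential metric quantifiers, so the same formula works. ∎

## 7. Proof of Theorem D

The language L₀ appears in [1] as the language of an automaton that violates the C⊕D syntax. It is defined by

∃y ∈ x+[0,1) ∀z ∈ x+[0,1) ( z ≤ y ∧ a(y) ).

A reset-free automaton accepts it by remembering the last letter read while the clock is below 1.

Suppose a C⊕D 1-ATA accepts L₀. By Lemma 1, L₀ is defined by a backward recursion with thin tests (I₁,K₁),…,(I_m,K_m) that ignore the first label.

Fix n > 2m+3. Let a_j = a for even j and a_j = b for odd j. For 2 ≤ k ≤ n−1, let w^k be the word a₁…aₙ with time stamps

τ₁ = 0,  τ_j = 1 + (j − k − ½)/n for j ≥ 2.

Positions 2,…,k have time stamps in (0,1), and positions k+1,…,n have time stamps in (1,2). Hence w^k ∈ L₀ iff k is even.

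The suffixes of these words from position 2 differ only by a shift of time. So λ₂,…,λₙ do not depend on k. Neither does the set P_l of positions whose marking puts the labelled word in K_l.

Each of (0,1) and (1,2) is either contained in I_l or disjoint from it. Therefore the outcome of test l on w^k depends on k only through the two conditions

P_l ∩ [2,k] ≠ ∅  and  P_l ∩ [k+1,n] ≠ ∅.

Each condition changes its truth value at most once as k increases. So the vector of all outcomes changes at no more than 2m of the n−3 steps from k to k+1.

Since n−3 > 2m, some w^k and w^{k+1} have the same outcomes, and hence the same label λ₁. Exactly one of them belongs to L₀, which is a contradiction.

Finally, forward Q2FO and forward Q2MSO are fragments of μQ2MSO. Anchored Horn sentences with two first-order variables translate into μQ2MSO, by the proof of 2 ⇒ 4 in Theorem A. By Theorem B, none of these logics defines L₀. ∎
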